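\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hvol}{\widehat{\rm vol}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
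\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Unipotent flows and adjunction for local volumes]{Unipotent flows on K-semistable Fano cones and adjunction for local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a K-semistable log Fano cone splits off a line along a boundary divisor $(f=0)$ as soon as some derivative of $f$ has less than half the weight of $f$. The constant one half is optimal. This bounds the weights of deformations of K-semistable cones. For a klt Cartier divisor in an arbitrary klt singularity, it also gives an exact adjunction formula for local volumes in an explicit range of boundary coefficients, and a lower bound for the local volume of the divisor that is an equality for ordinary double points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{All varieties are defined over $\bC$.}

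\section{Introduction}

K-stability restricts the unipotent symmetries of a Fano variety. The model statement is Matsushima's theorem, which Alper, Blum, Halpern-Leistner and Xu proved algebraically for every K-polystable log Fano pair \cite{ABHX}: the automorphism group of the pair is reductive. That theorem concerns vector fields tangent to the boundary. To compare the stability of a divisor with that of its ambient space, one also has to control vector fields that move the divisor. This note treats such vector fields on cones. The stable degeneration theorem then carries the conclusion over to arbitrary klt singularities.

\subsection{Main theorems}

Let $(Z=\Spec R,\Delta;\xi)$ be a log Fano cone with torus $T$, and write $\wt$ for the weight valuation of the Reeb vector $\xi$ (see Section \ref{ss-cones}). A derivation of $R$ is \emph{tangent to $\Delta$} if it preserves the ideal of each component of $\Delta$.

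\begin{thm}\label{t-split}
Let $f\in R$ be a nonconstant $T$-eigenfunction and $Y=\dv(f)$. Assume that $(Z,\Delta+cY;\xi)$ is K-semistable for some rational $c\ge 0$. If $R$ has a derivation $\partial$ tangent to $\Delta$ with
\[
\wt(\partial f)<\tfrac12\wt(f),
\]
then there is a $T$-equivariant isomorphism $Z\simeq Y\times\bA^1$ under which $f$ is the coordinate on $\bA^1$ and $\Delta$ is pulled back from $Y$.
\end{thm}

Neither K-semistability nor the strictness of the inequality can be dropped (Example \ref{e-sharp}). If $\partial f$ is a nonzero constant, the splitting is the classical slice theorem, which needs no stability and is closely related to Wahl's characterization of cones \cite{Wah83}. Theorem \ref{t-split} says that under K-semistability half of the weight is enough. In projective terms it reads as follows.

\begin{cor}\label{c-proj}
Let $(X,cD)$ be a K-semistable log Fano pair. Suppose that $-K_X\sim_\bQ rL$ and $D=\dv(f)\in|dL|$ for an ample $\bQ$-Cartier Weil divisor $L$. If the ring $R=\bigoplus_m H^0(X,mL)$ has a derivation $\partial$ of degree less than $-d/2$ with $\partial f\neq0$, then $R\simeq (R/f)[f]$ as graded rings. In particular $X$ is an orbifold cone over $D$.
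\end{cor}

The theorem also constrains the deformations of a K-semistable cone.

\begin{cor}\label{c-def}
Let $(Z;\xi)$ be a Fano cone and $f$ a nonconstant $T$-eigenfunction such that $(Y=(f=0);\xi)$ is a K-semistable Fano cone. If $f\colon Z\to\bA^1$ is not a product family, then $\wt(\partial f)\ge\frac12\wt(f)$ for every derivation $\partial$ on $Z$.
\end{cor}

For instance, no variable that occurs in the equation of a singular K-semistable hypersurface cone has more than half the weight of the equation. This complements the Lichnerowicz obstruction of \cite{GMSY}, which bounds the weights from below.

Our main application involves no grading. Let $x\in W$ be a klt singularity of dimension $n\ge2$, and let $f\in\fm_x$ define a klt singularity $x\in Y=(f=0)$. Set
\[
J_f=\bigl(\partial f\mid \partial\in\Der_\bC\cO_{W,x}\bigr),\qquad
\alpha=\lct_x\bigl(W;(f)+J_f^2\bigr).
\]
We will see that $1<\alpha\le\infty$. For smooth $W$ this threshold was studied in \cite{CKM}.

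\begin{thm}\label{t-adj}
With this notation the following hold.
\begin{enumerate}
\item For every $c\in[0,1)$ with $c\ge\frac{n-\alpha}{n-1}$,
\[
\hvol(x,W,cY)=\frac{n^n}{(n-1)^{n-1}}\,(1-c)\,\hvol(x,Y).
\]
If moreover $c$ is rational and $c>\frac{n-\alpha}{n-1}$, then the stable degeneration of $(W,cY)$ has the form $(Y_0\times\bA^1,\,c\,(Y_0\times 0))$.
\item If $\alpha<\infty$, then
\[
\hvol(x,Y)\ \ge\ \frac{(\alpha-1)^{n-1}}{\alpha^n}\,\hvol(x,W).
\]
\end{enumerate}
\end{thm}

The inequality $\ge$ in (1) holds for every $c$ by degeneration to the normal cone, an argument familiar from the study of conical K\"ahler--Einstein metrics (see e.g.\ \cite{LL19}). The content of (1) is the reverse inequality and its explicit range. Part (2) is an equality for ordinary double points in every dimension.

\begin{rem}[Scope]\label{r-scope}
The motivation for this work was the conjecture that all smooth Fano complete intersections are K-polystable; see \cite{XZ26}, \cite{CDD26} and \cite{LX26}. The results here fall short of that conjecture, and they are more modest than those of \cite{ABHX}. For the cone over a smooth hypersurface of degree $d\geq 2$, Theorem \ref{t-adj}(2) would give K-semistability if $\alpha$ could be replaced by $n/d$. In the Fano range these two numbers agree only for $d=2$.
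\end{rem}

\subsection{Sketch of the proof}

In Theorem \ref{t-split} we may take $\partial$ homogeneous, of weight $-\lambda$. The function $g=\partial f$ then has weight less than $\lambda$, so $\partial g=0$ and $f$ is linear along the orbits of the $\bG_a$-action generated by $\partial$. We must show that $\partial/g$ is regular. If it has a pole along a component $D$ of $\dv(g)$, we spread $\ord_D$ along the orbits as far as $f$ stays bounded. This produces a valuation $u$ with $u(f)=0$ and nonpositive log discrepancy. Two dimension counts show that the expected vanishing order of $u$ is positive, which contradicts K-semistability. The second count uses the filtration by $\partial$-degree, a relative of the Loewy filtration of Codogni and Dervan \cite{CD16}.

For Theorem \ref{t-adj}, we apply Theorem \ref{t-split} to the stable degeneration of $(W,cY)$. For each $c$, either this degeneration is a product, or the minimizing valuation $w$ satisfies $A_W(w)\ge\alpha\, w(f)$. The second alternative is impossible for $c$ close to $1$. Where it does occur, it bounds the derivative of the volume with respect to $c$, and integrating this bound gives (2).

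\section{Preliminaries}

\subsection{Local volumes}

Let $x\in(W,\Delta)$ be an $n$-dimensional klt singularity. Following \cite{Li18}, its local volume is
\[
\hvol(x,W,\Delta)=\inf_w A_{W,\Delta}(w)^n\vol(w),
\]
where $w$ runs over the valuations centered at $x$ of finite log discrepancy. We use two general theorems.

\begin{thm}[Stable degeneration; \cite{Blu18,Xu20,LX18,XZ21,XZ25}]\label{t-sd}
The infimum is attained by a quasi-monomial valuation $w$, unique up to scaling. The ring $\gr_w\cO_{W,x}$ is finitely generated. Its spectrum $Z$, together with the degeneration $\Delta_Z$ of $\Delta$ and the Reeb vector $\xi$ defined by $w$, is a K-semistable log Fano cone. Moreover $A_{Z,\Delta_Z}(\wt_\xi)=A_{W,\Delta}(w)$, and $(Z,\Delta_Z)$ has the same local volume as $(W,\Delta)$.
\end{thm}

As explained in \cite{LX18}, a sufficiently close divisorial approximation of $w$ has the same graded ring, and the same initial forms on any given finite set of functions. Its extended Rees algebra is a $\bQ$-Gorenstein family over $\bA^1$ with a section, with general fiber $(W,\Delta)$ and special fiber $(Z,\Delta_Z)$.

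\begin{thm}[\cite{BL21}]\label{t-lsc}
In a $\bQ$-Gorenstein flat family of klt singularities over a normal variety, the local volume along a section is lower semicontinuous.
\end{thm}

Put $C_n=n^n/(n-1)^{n-1}$. The next lemma is standard.

\begin{lem}\label{l-product}
Let $x\in Y$ be a klt singularity of dimension $n-1$, and let $c\in[0,1)$ be rational.
\begin{enumerate}
\item $\hvol\bigl((x,0),Y\times\bA^1,c\,(Y\times0)\bigr)=C_n(1-c)\,\hvol(x,Y)$.
\item If $Y=(f=0)$ in a klt singularity $x\in W$, then $\hvol(x,W,cY)\ge C_n(1-c)\,\hvol(x,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be the coordinate on $\bA^1$. For a quasi-monomial valuation $v$ centered at $x\in Y$ and $s>0$, consider the valuation $\sum h_jy^j\mapsto\min_j(v(h_j)+js)$. It has log discrepancy $A_Y(v)+(1-c)s$ and volume $\vol(v)/s$. By uniqueness the minimizer is $\bG_m$-invariant, so it has this form. Minimizing over $s$ gives $C_n(1-c)A_Y(v)^{n-1}\vol(v)$, which proves (1).

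For (2), the pair $(W,Y)$ is plt by inversion of adjunction \cite[Thm.~5.50]{KM98}. Consider $(f=ty)\subset W\times\bA^2_{t,y}$ with boundary $c\,(y=0)$ as a family over $\bA^1_t$. Its general fiber is $(W,cY)$, and its special fiber is the pair in (1). Now apply Theorem \ref{t-lsc}.
\end{proof}

\subsection{Log Fano cones}\label{ss-cones}

A \emph{log Fano cone} $(Z,\Delta;\xi)$ consists of an affine klt pair $(Z=\Spec R,\Delta)$, an effective action of a torus $T$ on it with $R^T=\bC$, and a real cocharacter $\xi$ that is positive on every nonzero weight of $R$. We drop the word ``log'' when $\Delta=0$. The valuation $\wt=\wt_\xi$ assigns to a function the least $\xi$-weight of its eigencomponents. The cone is K-semistable exactly when $\wt$ minimizes the normalized volume at the vertex \cite{LX18}.

Let $n=\dim Z$. We scale $\xi$ so that $A_{Z,\Delta}(\wt)=n$. Write $R_{\le M}$ for the span of the eigenfunctions of weight at most $M$. Then
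\begin{equation}\label{e-N}
N(M):=\dim R_{\le M}=\frac{\vol(\wt)}{n!}M^n+o(M^n).
\end{equation}

\subsubsection{Log discrepancies}
We need valuations that have no center on $Z$. Let $u$ be a real valuation of $\bC(Z)$, trivial on $\bC$. An \emph{Abhyankar basis} for $u$ is a list $z_1,\dots,z_n\in\bC(Z)^\times$ whose initial forms in $\gr_u\bC(Z)$ are algebraically independent over $\bC$. Such a basis exists exactly when $u$ is quasi-monomial on some model.

By the graded Nakayama lemma, $\cO_Z(\ell(K_Z+\Delta))$ is generated by a $T$-eigenvector $\Omega$ for some $\ell>0$. We regard $\Omega$ as a rational pluricanonical form and put
\begin{equation}\label{e-A}
A_{Z,\Delta}(u)=\frac1\ell\,u\!\left(\frac{\Omega}{(\dlog z_1\wedge\dots\wedge\dlog z_n)^{\otimes\ell}}\right).
\end{equation}
In characteristic zero this is independent of the Abhyankar basis, and it is the usual log discrepancy when $u$ has a center on $Z$ (see \cite{Tem16}).

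\subsubsection{Expected vanishing order}
Suppose that $u$ is quasi-monomial and $T$-invariant, so that $u(\sum h_\chi)=\min u(h_\chi)$ for sums of eigenfunctions of distinct weights. Let $\Sigma_M(u)$ be the maximum of $\sum_i u(e_i)$ over all bases $(e_i)$ of $R_{\le M}$ consisting of eigenfunctions, and set
\[
S(u)=\lim_{M\to\infty}\frac{(n+1)\,\Sigma_M(u)}{M\,N(M)}.
\]
By \eqref{e-N} we have $S(\wt)=n$.

\begin{prop}\label{p-AS}
The limit defining $S(u)$ exists. If $(Z,\Delta;\xi)$ is K-semistable, then $A_{Z,\Delta}(u)\ge S(u)$.
\end{prop}

\begin{proof}
For $u$ centered at the vertex, this is proved in \cite[\S3, Thm.~3.10]{XZ21}. In general, define $u^\tau(\sum h_\chi)=\min(u(h_\chi)+\tau\wt(h_\chi))$ for $\tau\in\bR$. This is a valuation, since its graded ring is $\gr_uR$ with a new grading. For $\tau\gg0$ it is positive on a finite set of homogeneous generators of $R$, so it is centered at the vertex.

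Choose an Abhyankar basis for $u$ consisting of eigenfunctions. It is also one for $u^\tau$ and for $\wt$. The quotient in \eqref{e-A} is then a rational eigenfunction of weight $\ell A_{Z,\Delta}(\wt)=\ell n$. Hence $A_{Z,\Delta}(u^\tau)=A_{Z,\Delta}(u)+\tau n$. Also $\Sigma_M(u^\tau)=\Sigma_M(u)+\tau\Sigma_M(\wt)$. So both statements for $u$ follow from those for $u^\tau$.
\end{proof}

\section{Unipotent flows}

In this section $(Z=\Spec R,\Delta;\xi)$ is a log Fano cone of dimension $n$, with $\xi$ scaled as above. A derivation is \emph{homogeneous} if it is a $T$-eigenvector.

Let $\partial\neq0$ be a homogeneous derivation of weight $-\lambda<0$. Since $R$ has no negative weights, $\partial$ is locally nilpotent and generates a $\bG_a$-action $\exp(s\partial)$. For $h\neq 0$, let $\deg_\partial h$ be the largest $j$ with $\partial^jh\ne0$. The fraction field $K$ of $\ker\partial$ is the field of invariants of the action. If $f\in R$ satisfies $\partial f\neq0=\partial^2f$, then $\bC(Z)=K(f)$ is purely transcendental over $K$ and $R\subset K[f]$; see \cite[Ch.~1]{Fre17}.

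If $\partial$ is tangent to $\Delta$, then the form $\Omega$ is invariant under the action. Indeed, the units of $R$ are constant, so $\bG_a$ acts on $\Omega$ through a character, and this character is trivial.

\subsection{Two dimension counts}

Summing \eqref{e-N} gives, for any $\mu>0$,
\begin{equation}\label{e-sum}
\lim_{M\to\infty}\frac{n+1}{M\,N(M)}\sum_{j\ge1}N(M-j\mu)=\frac1\mu .
\end{equation}

\begin{lem}\label{l-mult}
Let $g\in R$ be a nonconstant eigenfunction, and let $D$ be a component of $\dv(g)$ of multiplicity $m$. Then $S(\ord_D)\ge m/\wt(g)$.
\end{lem}

\begin{proof}
The elements of $R_{\le M}$ divisible by $g^j$ form a subspace of dimension $N(M-j\wt(g))$. A basis of eigenfunctions adapted to these subspaces shows that
\[
\Sigma_M(\ord_D)\ge m\sum_{j\ge1}N(M-j\wt(g)).
\]
Now use \eqref{e-sum}.
\end{proof}

\begin{lem}\label{l-deg}
Let $\partial\neq 0$ be a homogeneous derivation of weight $-\lambda<0$. Let $u$ and $u'$ be $T$-invariant quasi-monomial valuations, possibly trivial, and let $b\ge0$. If $u'(h)\ge u(h)-b\deg_\partial h$ for all nonzero $h\in R$, then
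\[
S(u')\ge S(u)-b/\lambda.
\]
\end{lem}

\begin{proof}
Two filtrations of a finite-dimensional vector space admit a common adapted basis. Applying this to each weight space, choose a basis $(e_i)$ of $R_{\le M}$ adapted both to $u$ and to the subspaces $\ker\partial^j$. The number of $i$ with $\deg_\partial e_i\ge j$ equals $\dim\partial^j(R_{\le M})$, which is at most $N(M-j\lambda)$. Therefore
\[
\Sigma_M(u')\ge\sum_i u'(e_i)\ge\Sigma_M(u)-b\sum_{j\ge1}N(M-j\lambda),
\]
and \eqref{e-sum} finishes the proof.
\end{proof}

\subsection{Lichnerowicz bounds}

The following bounds are well known for Ricci-flat cones with smooth link; see \cite{GMSY,CS19,HS17}. We prove them in the generality we need.

\begin{prop}\label{p-lich}
Assume that $(Z,\Delta;\xi)$ is K-semistable.
\begin{enumerate}
\item Every nonconstant eigenfunction $g\in R$ has $\wt(g)\ge1$. If $\Delta\ge c\dv(g)$ with $c\geq 0$, then $\wt(g)\ge1/(1-c)$.
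\item Every nonzero homogeneous derivation tangent to $\Delta$ has weight at least $-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $D$ be a component of $\dv(g)$ of multiplicity $m$. Proposition \ref{p-AS} and Lemma \ref{l-mult} give $1-cm\ge A_{Z,\Delta}(D)\ge m/\wt(g)$. So $1/\wt(g)\le 1/m-c\le1-c$. The first assertion is the case $c=0$.

(2) Suppose that $\partial$ has weight $-\lambda<0$. Choose $f\in R$ with $\partial f\ne0=\partial^2f$, and a transcendence basis $z_1,\dots,z_{n-1}$ of $K$. The function $u=-\deg_\partial$ extends to the valuation of $K(f)$ that is trivial on $K$ and has $u(f)=-1$. It is $T$-invariant, and $z_1,\dots,z_{n-1},f$ is an Abhyankar basis for it. Write
\[
\Omega=\varphi\,(\dlog z_1\wedge\dots\wedge\dlog z_{n-1}\wedge df)^{\otimes\ell}.
\]
Both forms are $\bG_a$-invariant, so $\varphi\in K$. By \eqref{e-A}, $A_{Z,\Delta}(u)=u(f)=-1$. Lemma \ref{l-deg}, applied to the trivial valuation and $u$, gives $S(u)\ge-1/\lambda$. Proposition \ref{p-AS} now yields $\lambda\le1$.
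\end{proof}

\subsection{Spreading a divisor along the flow}

\begin{prop}\label{p-flow}
Let $\partial$ be a homogeneous derivation of weight $-\lambda<0$ that is tangent to $\Delta$. Let $f\in R$ be an eigenfunction such that $g=\partial f$ is nonzero and $\partial g=0$. Let $D$ be a component of $\dv(g)$ of multiplicity $m$, and suppose that the vector field $\partial$ vanishes along $D$ to order $p<m$. Then
\[
u(h)=\min_{j\ge0}\bigl(\ord_D(\partial^jh)-jm\bigr),\qquad h\in R,
\]
defines a $T$-invariant quasi-monomial valuation, and
\[
u(f)=0,\qquad A_{Z,\Delta}(u)=A_{Z,\Delta}(D)-(m-p),\qquad S(u)\ge\frac{m}{\wt(g)}-\frac{m-p}{\lambda}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the valuation.}
Extend $\ord_D$ to $\bC(Z)[s]$ as the Gauss valuation in which $s$ has value $-m$. Then $u$ is the composition of this valuation with the injective ring homomorphism $\exp(s\partial)\colon R\to R[s]$, so $u$ is a valuation. It is $T$-invariant because $D$ is invariant and $\partial$ is homogeneous.

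For $P\in K[X]$ we have $\exp(s\partial)P(f)=P(f+sg)$. The variable $sg$ has value $0$, and $\ord_D(f)\ge0$. Translating a variable of value $0$ by an element of the valuation ring does not change the Gauss valuation. Hence
\begin{equation}\label{e-gauss}
u\Bigl(\sum_j a_jf^j\Bigr)=\min_j\ord_D(a_j)\qquad\text{for } a_j\in K.
\end{equation}
In particular $u(f)=0$, and $u$ agrees with $\ord_D$ on $K$.

\smallskip
\emph{Step 2: coordinates along $D$.}
The field $\bC(Z)$ has transcendence degree one over $K$. So the residue field of $\ord_D|_K$ has transcendence degree at least $n-2$. Put $z_1=g\in K$. Choose $z_2,\dots,z_{n-1}\in K$ and $z_n\in\bC(Z)$ that are units along $D$ and whose restrictions form a transcendence basis of $\bC(D)$.

The form $\dlog z_1$ has residue $m\neq0$ along $D$. Hence $\dlog z_1,\dots,\dlog z_n$ is a basis of $\Omega^1_Z(\log D)$ at the generic point of $D$. Let $\theta_1,\dots,\theta_n$ be the dual basis. Since $\partial$ kills $z_1,\dots,z_{n-1}$,
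\[
\partial=\frac{\partial z_n}{z_n}\,\theta_n .
\]
The vector field $\theta_n$ is tangent to $D$. It does not vanish along $D$, because $\theta_nz_n=z_n$ is a unit there. It follows that
\begin{equation}\label{e-p}
\ord_D(\partial z_n)=p,\qquad \ord_D(\partial h)\ge\ord_D(h)+p\quad\text{for all }h\in\bC(Z).
\end{equation}

\smallskip
\emph{Step 3: the log discrepancy.}
Let $\Theta=\dlog z_1\wedge\dots\wedge\dlog z_{n-1}$ and write $\Omega=\varphi\,(\Theta\wedge df)^{\otimes\ell}$. The action sends $df$ to $df+s\,dg$, and $\Theta\wedge dg=0$. Thus $\Theta\wedge df$ is invariant. So is $\Omega$, and therefore $\varphi\in K$.

By \eqref{e-gauss}, the list $z_1,\dots,z_{n-1},f$ is an Abhyankar basis for $u$. Hence
\[
A_{Z,\Delta}(u)=\tfrac1\ell\,u(\varphi)+u(f)=\tfrac1\ell\ord_D(\varphi).
\]
On the other hand $z_1,\dots,z_n$ is an Abhyankar basis for $\ord_D$, and
\[
\Theta\wedge df=\frac{g\,z_n}{\partial z_n}\;\Theta\wedge\dlog z_n .
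\]
With \eqref{e-p} this gives $A_{Z,\Delta}(D)=\frac1\ell\ord_D(\varphi)+m-p$, which proves the formula for $A_{Z,\Delta}(u)$.

\smallskip
\emph{Step 4: the expected vanishing order.}
By \eqref{e-p}, $\ord_D(\partial^jh)-jm\ge\ord_D(h)-j(m-p)$. Thus $u(h)\ge\ord_D(h)-(m-p)\deg_\partial h$. Lemmas \ref{l-deg} and \ref{l-mult} give the bound on $S(u)$.
\end{proof}

The proof did not use the scaling of $\xi$: both sides of the last inequality are homogeneous of degree $-1$ in $\xi$.

\section{The splitting theorem}

\subsection{Proof of splitting}

\begin{proof}[Proof of Theorem \ref{t-split}]
Scale $\xi$ so that $A_{Z,\Delta+cY}(\wt)=n$, and put $\sigma=\wt(f)$. The derivations tangent to $\Delta$ form a $T$-stable module. So we may replace $\partial$ by an eigencomponent and assume that it is homogeneous. Let $g=\partial f$ and $\gamma=\wt(g)<\sigma/2$. Then $\partial$ has weight $-\lambda$, where $\lambda=\sigma-\gamma>\gamma\ge0$. The function $\partial g$ has negative weight, so it is zero.

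We claim that $\partial/g$ is a derivation of $R$. Since $R$ is normal, it suffices to check this at the generic point of each component $D$ of $\dv(g)$. If there is such a component, then $\gamma>0$. Let $m$ be its multiplicity, and suppose that $\partial$ vanishes along $D$ to order $p<m$. Let $u$ be the valuation of Proposition \ref{p-flow}. As $u(f)=0$ and $\Delta$ is effective,
\[
A_{Z,\Delta+cY}(u)=A_{Z,\Delta}(u)\le 1-(m-p)\le0 .
\]
On the other hand,
\[
S(u)\ge\frac m\gamma-\frac{m-p}{\lambda}\ge m\Bigl(\frac1\gamma-\frac1\lambda\Bigr)>0 .
\]
This contradicts Proposition \ref{p-AS} and proves the claim.

The derivation $\partial'=\partial/g$ is homogeneous of weight $-\sigma$, hence locally nilpotent, and $\partial'f=1$. By the slice theorem \cite[Ch.~1]{Fre17}, $R=R'[f]$ is a polynomial ring over the graded subring $R'=\ker\partial'\simeq R/(f)$.

Finally, let $B$ be a component of $\Delta$. If $g$ does not vanish on $B$, then $\partial'$ is tangent to $B$ because $\partial$ is. If $g$ vanishes on $B$, then $B$ is a component of the divisor of $g\in R'$. In both cases $B$ is pulled back from $\Spec R'$.
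\end{proof}

\begin{example}\label{e-sharp}
The toric cone $(\bA^2,c\,(xy=0))$ with equal weights is K-semistable for every rational $c\in[0,1)$. Here $\partial_x(xy)=y$ has exactly half the weight of $xy$, and $xy$ is not a coordinate. So the inequality in Theorem \ref{t-split} must be strict. If instead $\wt(y)<\wt(x)$, the strict inequality holds and the conclusion still fails. So K-semistability is needed as well.
\end{example}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c-proj}]
The pair $(\Spec R,c\dv(f))$ is a log Fano cone. Its grading is given by a Koll\'ar component, and the associated log Fano pair is $(X,cD)$ because $L$ is an integral divisor. A Koll\'ar component whose log Fano pair is K-semistable minimizes the normalized volume \cite{LX20}. So the cone is K-semistable. Since $\partial f$ has degree less than $d/2$, Theorem \ref{t-split} applies.
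\end{proof}

\begin{proof}[Proof of Corollary \ref{c-def}]
Let $n=\dim Z$. Scale $\xi$ so that $A_Y(\wt)=n-1$, and put $\sigma=\wt(f)$. Suppose that $\partial$ is homogeneous and that $g=\partial f$ is nonzero of weight less than $\sigma/2$. If $g$ is constant, then $f$ is a product family by the slice theorem. So assume it is not. As $\wt(g)<\sigma$, the restriction of $g$ to $Y$ is nonzero. Proposition \ref{p-lich}(1) on $Y$ gives $\wt(g)\ge1$, and hence $\sigma>2$.

Put $c=1-1/\sigma$. By adjunction $A_Z(\wt)=n-1+\sigma$, so $A_{Z,cY}(\wt)=n$. Also $\vol_Z(\wt)=\vol_Y(\wt)/\sigma$. The normalized volume of $\wt$ on $(Z,cY)$ is therefore
\[
n^n(1-c)\vol_Y(\wt)=C_n(1-c)\,\hvol(Y),
\]
where we used that $Y$ is K-semistable. The inequality of Lemma \ref{l-product}(2) extends to real $c$, since for each valuation both sides are continuous in $c$. Hence $\wt$ minimizes the normalized volume of $(Z,cY)$. If $c$ is rational, Theorem \ref{t-split} shows that $f$ is a product family.

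If $c$ is irrational, we only have to justify $A_{Z,cY}(u)\ge S(u)$, as this is the sole use of K-semistability in the proof of Theorem \ref{t-split}. For small $\varepsilon>0$, consider $w_\varepsilon=\varepsilon\,u^{1/\varepsilon}$, in the notation of the proof of Proposition \ref{p-AS}. It gives an eigenfunction $h$ the value $\wt(h)+\varepsilon u(h)$. We have
\[
A_{Z,cY}(w_\varepsilon)=n+\varepsilon A_{Z,cY}(u),\qquad
\vol(w_\varepsilon)=\vol(\wt)\bigl(1-\varepsilon S(u)+o(\varepsilon)\bigr).
\]
The second formula is the derivative formula for the volume (see \cite{LX18} and \cite[\S3]{XZ21}), which does not involve the boundary. Minimality at $\varepsilon=0$ gives the required inequality.
\end{proof}

\section{Adjunction for local volumes}

Let $x\in Y=(f=0)\subset W$, $J_f$ and $\alpha$ be as in Theorem \ref{t-adj}. By inversion of adjunction, $(W,Y)$ is plt near $x$. So $A_W(E)>\ord_E(f)$ for every divisor $E\ne Y$ over $W$ whose center contains $x$. Moreover $\ord_Y(J_f)=0$, since $W$ and $Y$ are smooth at the generic point of $Y$. A finite log canonical threshold is computed by a divisor, and therefore $\alpha>1$.

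\subsection{A dichotomy for the stable degeneration}

Fix a rational number $c\in[0,1)$. Let $w$ be the minimizer for $x\in(W,cY)$, scaled so that $A_{W,cY}(w)=n$, and put $\sigma=w(f)$. Let $R=\gr_w\cO_{W,x}$ and $Z=\Spec R$, and let $f_0\in R$ be the initial form of $f$. Since $R$ is a domain, $f_0$ generates the initial ideal of $(f)$. The stable degeneration is thus $(Z,cY_0;\xi)$ with $Y_0=\dv(f_0)$. Its torus is dual to the value group of $w$, so the eigenfunctions are the homogeneous elements of $R$.

We say that $c$ is \emph{split} if $Z\simeq Y_0\times\bA^1$ with $f_0$ as the coordinate on $\bA^1$.

\begin{prop}\label{p-dichotomy}
\leavevmode
\begin{enumerate}
\item If $c$ is split, then $\hvol(x,W,cY)=C_n(1-c)\,\hvol(x,Y)$.
\item If $c$ is not split, then $\alpha<\infty$ and
\[
\frac1{1-c}\le\sigma\le\frac{n}{\alpha-c}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\cW\to\bA^1_t$ be the degeneration of $W$ to $Z$ described after Theorem \ref{t-sd}. After division by a power of $t$, the function $f$ defines a relative Cartier divisor $\cY\subset\cW$ with general fiber $Y$ and special fiber $Y_0$. As $Z\simeq Y_0\times\bA^1$ is klt, so is $Y_0$. By adjunction, $\cY\to\bA^1$ is a $\bQ$-Gorenstein family of klt singularities. Theorems \ref{t-sd} and \ref{t-lsc} and Lemma \ref{l-product}(1) give
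\[
\hvol(x,W,cY)=\hvol(Z,cY_0)=C_n(1-c)\,\hvol(Y_0)\le C_n(1-c)\,\hvol(x,Y).
\]
The opposite inequality is Lemma \ref{l-product}(2).

(2) The lower bound on $\sigma$ is Proposition \ref{p-lich}(1). For the upper bound we show that
\begin{equation}\label{e-half}
w(\partial f)\ge\sigma/2\qquad\text{for every nonzero }\partial\in\Der_\bC\cO_{W,x}.
\end{equation}
Choose $h_1,\dots,h_s\in\fm_x$ whose initial forms generate $R$, and put
\[
\tau=\min_i\bigl(w(\partial h_i)-w(h_i)\bigr).
\]
The value semigroup of $w$ is finitely generated. So every $h\in\cO_{W,x}$ is a $w$-adic limit of linear combinations of monomials in the $h_i$ of value at least $w(h)$. By Izumi's inequality \cite{Li18}, the $w$-adic and $\fm_x$-adic topologies agree, so $\partial$ is continuous. It follows that $\tau$ is finite and that $w(\partial h)\ge w(h)+\tau$ for all $h$. Thus $\partial$ induces a homogeneous derivation $\partial_0$ of $R$ of weight $\tau$, and $\partial_0\neq 0$ by the choice of $\tau$.

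If $\partial_0f_0\ne0$, then $w(\partial f)=\wt(\partial_0f_0)$. As $c$ is not split, Theorem \ref{t-split} shows that this is at least $\sigma/2$.

If $\partial_0f_0=0$, then $\partial_0$ preserves the ideal $(f_0)$ and hence its minimal primes. So it is tangent to $cY_0$, and $\tau\ge-1$ by Proposition \ref{p-lich}(2). Then $w(\partial f)>\sigma+\tau\ge\sigma-1\ge0$. All positive values of $w$ are at least $1$ by Proposition \ref{p-lich}(1). Hence $w(\partial f)\ge\max(1,\sigma-1)\ge\sigma/2$.

This proves \eqref{e-half}, which says that $w\bigl((f)+J_f^2\bigr)=\sigma$. Therefore $\alpha$ is finite and $\alpha\sigma\le A_W(w)=n+c\sigma$.
\end{proof}

\subsection{Proof of adjunction}

\begin{proof}[Proof of Theorem \ref{t-adj}]
For real $c\in[0,1)$ put
\[
\phi(c)=\hvol(x,W,cY)^{1/n}=\inf_w\bigl(A_W(w)-c\,w(f)\bigr)\vol(w)^{1/n}.
\]
This function is positive, nonincreasing and concave. In particular it is continuous on $[0,1)$.

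(1) If a rational $c$ is not split, then Proposition \ref{p-dichotomy}(2) gives $\alpha-c\le n(1-c)$, that is, $c\le\frac{n-\alpha}{n-1}$. This bound is less than $1$ because $\alpha>1$. So every larger rational $c\in[0,1)$ is split. The formula holds for those $c$ by Proposition \ref{p-dichotomy}(1), and in the whole stated range by continuity.

(2) Let $c_1<1$ be the infimum of the split parameters. By continuity,
\begin{equation}\label{e-c1}
\phi(c_1)^n=C_n(1-c_1)\,\hvol(x,Y).
\end{equation}
Let $c\in(0,c_1)$ be rational, with $w$ and $\sigma$ as above. The affine function defined by $w$ lies above $\phi$ and touches it at $c$. Its slope is $-\sigma\vol(w)^{1/n}=-\sigma\phi(c)/n$. By Proposition \ref{p-dichotomy}(2), the left derivative of $\phi$ satisfies
\[
\phi'_-(c)\ge-\frac{\sigma\,\phi(c)}{n}\ge-\frac{\phi(c)}{\alpha-c}.
\]
Since $\phi'_-$ is nonincreasing and $\phi$ is continuous, approximation from above by rational numbers gives $\phi'_-(c)\ge-\phi(c)/(\alpha-c)$ for all real $c\in(0,c_1)$. Hence $\phi(c)/(\alpha-c)$ is nondecreasing on $[0,c_1]$, and $\phi(c_1)\ge(1-c_1/\alpha)\,\phi(0)$. Combining this with \eqref{e-c1}, we obtain
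\[
\hvol(x,Y)\ge\frac{(1-c_1/\alpha)^n}{C_n(1-c_1)}\,\hvol(x,W).
\]
Finally, write $\alpha-c_1=(n-1)\cdot\frac{\alpha-1}{n-1}+(1-c_1)$. The inequality of arithmetic and geometric means gives
\[
(\alpha-c_1)^n\ge C_n(\alpha-1)^{n-1}(1-c_1),
\]
and (2) follows.
\end{proof}

\begin{example}
Let $W=\bA^n$ with $n\ge3$, and let $f$ be a nondegenerate quadratic form. Then $(f)+J_f^2=\fm^2$ and $\alpha=n/2$. Theorem \ref{t-adj}(2) gives $\hvol(0,Y)\ge2(n-2)^{n-1}$. This is the normalized volume of the ordinary blowup, so equality holds.

The range in Theorem \ref{t-adj}(1) is also optimal here. For $0\le c<\frac{n}{2(n-1)}$, the ordinary blowup of $W$ gives
\[
\hvol(0,W,cY)\le(n-2c)^n<C_n(1-c)\cdot2(n-2)^{n-1}.
\]
\end{example}

\end{document}
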